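\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\la}{\lessapprox}
\newcommand{\ga}{\gtrapprox}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}

\title[Sharp distortion exponents in higher Heisenberg groups]{Sharp distortion exponents for quasiconformal mappings of higher Heisenberg groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the sharp exponents in three extremal problems for quasiconformal mappings of the Heisenberg group $\HH^n$, $n\geq 2$. The least distortion needed to multiply the logarithmic width of a Kor\'anyi ring by $k$ is $k^{(2n+1)/(n+1)+o(1)}$ as $k\to\infty$. The radial stretch map has distortion $k^2$, so it is not extremal for large $k$. The optimal H\"older exponent and the optimal gain of Sobolev integrability of $K$-quasiconformal mappings are both $K^{-(n+1)/(2n+1)+o(1)}$ as $K\to\infty$. We also show that for every $n\geq1$ and every $K>1$, the radial stretch is not extremal for higher integrability.
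\end{abstract}

\maketitle

\section{Introduction and main results}

Many sharp results on quasiconformal mappings are obtained in two steps: a capacity estimate gives a bound, and a symmetric mapping attains it. Once the extremal is known, one can ask about uniqueness and stability. The model case is the planar radial stretch $z\mapsto z|z|^{k-1}$. It solves the Gr\"otzsch problem between annuli, its inverse has the worst possible H\"older exponent, and by the theorem of Astala \cite{As} also the worst possible Sobolev exponent. The first two statements hold in every Euclidean space, see Gehring \cite{Ge62}, and the third is the content of Gehring's conjecture \cite{Ge73}. Quantitative stability of the planar stretch and spiral stretch maps was established by Balogh, B\"or\"oczky, and Mester \cite{BBM}, and refined by Huang and Bian \cite{HB}.

In the Heisenberg groups, the capacity estimate and the symmetric mapping give different powers of the distortion, so already the identification of the extremals is a problem. The purpose of this paper is to decide which power is the correct one in $\HH^n$ for $n\geq2$.

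We first describe the setting, following Kor\'anyi and Reimann \cite{KR95}. The group $\HH^n=\CC^n\times\R$ has homogeneous dimension $Q=2n+2$. It carries the left invariant contact form $\Theta$ and the Kor\'anyi gauge given by
$$
\Theta=dt+2\,{\rm Im}(\bar z\cdot dz),\qquad \|(z,t)\|=(|z|^4+t^2)^{1/4}.
$$
A quasiconformal mapping $f$ has almost everywhere a horizontal differential $D_Hf$, which preserves $d\Theta$ up to a factor. If $J_f$ denotes the volume derivative, then the linear distortion and the maximal distortion of $f$ are
$$
K_f=\|D_Hf\|\,\|(D_Hf)^{-1}\|=\frac{\|D_Hf\|^2}{J_f^{2/Q}},\qquad K(f)={\rm ess\,sup}\,K_f .
$$
We call $f$ $K$-quasiconformal if $K(f)\leq K$. Note that $K(f^{-1})=K(f)$.

For $0<q<1$ and $k\geq1$, consider the Kor\'anyi rings
$$
A_1=\{q\leq\|(z,t)\|\leq1\}\quad\text{and}\quad A_2=\{q^k\leq\|(z,t)\|\leq1\}.
$$
The Gr\"otzsch problem is to minimize $K(g)$ among quasiconformal homeomorphisms $g:A_1\to A_2$. The capacity of $A_1$ is a constant multiple of $(\log\frac1q)^{1-Q}$, and $g$ changes capacities at most by the factor $K(g)^{Q/2}$, see \cite{KR87,KR95}. Therefore
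\begin{equation}\label{eq:lower}
K(g)\geq k^{\gamma},\qquad\text{where}\quad\gamma=\frac{2n+1}{n+1}.
\end{equation}

The natural candidate for the minimizer is the radial stretch map $g^*$, introduced for $n=1$ by Balogh, F\"assler, and Platis \cite{BFP}. Its definition makes sense for every $n$. Writing $\psi=\arg(|z|^2+\ii t)$, the point $(z',t')=g^*(z,t)$ is determined by
$$
\|(z',t')\|=\|(z,t)\|^k,\qquad \tan\psi'=\frac{\tan\psi}{k},\qquad e^{\ii\psi'/2}\frac{z'}{|z'|}=e^{\ii\psi/2}\frac{z}{|z|}.
$$
One has $K_{g^*}=k^2\cos^2\psi+\sin^2\psi$, hence $K(g^*)=k^2$. It is proved in \cite{BFP} that the stretch maps of $\HH^1$ minimize a mean distortion functional, and also the maximal distortion within a class of sphere-preserving mappings. For uniqueness and further developments, see \cite{BFP2,Pl1,Pl2}. These results leave a gap between $k^\gamma$ and $k^2$.

We write $X\ll Y$ if $X\leq CY$ for a constant $C$ depending only on $n$ and, where they occur, on $q$ and $\varepsilon$. Our main result says that for $n\geq 2$ the capacity estimate has the correct exponent.

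\begin{theorem}\label{Thm:Ring}
Let $n\geq2$, $0<q<1$ and $\varepsilon>0$. For every $k\geq1$ there exists a smooth contact diffeomorphism $g:A_1\to A_2$, equal to the identity near the outer boundary and to a dilation near the inner boundary, such that
$$
K(g)\ll k^{\gamma+\varepsilon}.
$$
In particular, the exponent $\gamma$ in \eqref{eq:lower} is sharp, and $g^*$ does not minimize the maximal distortion when $k$ is large.
\end{theorem}

Next, let $\alpha_n(K)$ be the supremum of all $\alpha$ such that every $K$-quasiconformal mapping $f$ between domains of $\HH^n$ is locally $\alpha$-H\"older continuous. Let $p_n(K)$ be the supremum of all $p$ such that $\|D_Hf\|\in L^p_{\rm loc}$ for every such $f$. The capacity estimate gives $\alpha_n(K)\geq K^{-1/\gamma}$, and Kor\'anyi and Reimann \cite{KR95} proved that $p_n(K)>Q$. In the other direction, the inverse of the radial stretch shows that
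\begin{equation}\label{eq:radial}
\alpha_n(K)\leq\frac1{\sqrt K}\qquad\text{and}\qquad p_n(K)\leq\frac{Q\sqrt K}{\sqrt K-1}.
\end{equation}
The Euclidean analogy suggests equality in \eqref{eq:radial}. For $n\geq2$, even the order of magnitude is different.

\begin{theorem}\label{Thm:Exponents}
Let $n\geq2$ and $\varepsilon>0$. For every $K\geq1$,
$$
K^{-\frac{n+1}{2n+1}}\ll 1-\frac{Q}{p_n(K)}\leq\alpha_n(K)\ll K^{-\frac{n+1}{2n+1}+\varepsilon}.
$$
\end{theorem}

Finally, a much simpler construction shows that the analogue of Gehring's conjecture fails in every Heisenberg group, including the first, and for every value of the distortion.

\begin{theorem}\label{Thm:Gehring}
For every $n\geq1$ and $K>1$, we have $p_n(K)<\dfrac{Q\sqrt K}{\sqrt K-1}$.
\end{theorem}

The idea behind Theorem \ref{Thm:Ring} is the following. For large $k$, the radial stretch presses most of $A_1$ into a thin layer around the plane $t=0$, and makes little use of the rest of $A_2$. We cut this layer into narrow tubes, dilate them, and stack them on top of each other. This increases $J_g$ without increasing $\|D_Hg\|$. The contact condition forces stacked tubes to wind around each other, and for $n\geq2$ this winding can be undone. The stacking is inspired by the symplectic embedding constructions of Lalonde and McDuff \cite{LM}, Guth \cite{Gu}, and Hind and Kerman \cite{HiK}, although we use none of their results.

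Section \ref{sec2} carries out this construction for a straight tube. In Section \ref{sec3} we pass to logarithmic coordinates and deduce Theorem \ref{Thm:Ring}. Theorems \ref{Thm:Exponents} and \ref{Thm:Gehring} are proved in Section \ref{sec4}, and Section \ref{sec5} lists what remains open. Three standard facts (A1)--(A3) from contact geometry are collected in the Appendix.

\section{An efficient stretch map for tubes}\label{sec2}

In this section $n\geq2$. Let $\one=(1,\dots,1)\in\R^n$, $I=[0,1]^n$, and consider the contact manifolds
$$
\V=\{(x,y)\in\R^n\times\R^n:\ y\cdot\one=1\},\quad\theta=y\cdot dx,\qquad\quad
\W=\R_s\times\R_u\times\V,\quad\beta=u\,ds+\theta .
$$
All contact embeddings are smooth and preserve coorientations. If $f^*\beta=\lambda_f\beta$, we put
$$
\kappa_f=\lambda_f^{-1/2}\max\{|Df\,X|:\ X\in\ker\beta,\ |X|=1\},
$$
with Euclidean norms. This function is submultiplicative under composition, and $\kappa_f^2$ plays the role of $K_f$. A \emph{tube} is the product of the $s$-axis with a compact set. We call $f$ \emph{$(\ell,\ell')$-periodic} if it intertwines the translations in $s$ by $\ell$ and by $\ell'$.

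We use three kinds of contact mappings.

\emph{Lifts.} We identify $(s,u,x,y)$ with the direction of the covector $u\,ds+y\cdot dx$ at the point $(s,x)$. Then $\W$ is an open subset of the cosphere bundle $S^*\R^{n+1}$, and every diffeomorphism of $\R^{n+1}$ lifts to a contactomorphism of this bundle. An example is the linear stretch $S_k(s,u,x,y)=(ks,u/k,x,y)$.

\emph{Suspensions.} A smooth family of contact embeddings $\phi_s$ of a subset of $\V$ into $\V$, with $\phi_s^*\theta=\lambda_s\theta$, defines the contact embedding
$$
(s,u,v)\mapsto\big(s,\ \lambda_s(v)u-\theta(\partial_s\phi_s(v)),\ \phi_s(v)\big).
$$

\emph{Dilations.} Let $\bar v=(\bar x,\bar y)=(\frac12\one,\frac1n\one)$ and write $x=\bar x+\xi+t\one$ with $\xi\perp\one$. Then $\theta=dt+(y-\bar y)\cdot d\xi$, so $\V$ is a copy of $\HH^{n-1}$. Let $D_r$ fix $s$, multiply $\xi$ and $y-\bar y$ by $r$, and multiply $u$ and $t$ by $r^2$. Its fixed line $\{u=0,\ v=\bar v\}$ is called the \emph{axis}. For $r\leq1$, $D_r$ maps each of the tubes
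$$
\mathcal P=\{|u|\leq1,\ x\in I,\ |y-\bar y|\leq\tfrac1{2n}\},\qquad
\U=\{|u|\leq1,\ x\in I,\ |y-\bar y|\leq2\}
$$
into itself, since $r\xi+r^2t\one$ is a convex combination of $\xi+t\one$, $-t\one$ and $0$. We also need
$$
\mathcal O=\{|u|\leq1,\ x\in I,\ y_1,\dots,y_n\geq0\}\subset\U\cap\{|y-\bar y|<1\}.
$$

The key to Theorem \ref{Thm:Ring} is the following statement.

\begin{proposition}\label{prop:tube}
For every $\varepsilon>0$ there are arbitrarily large $k$ with the following property. For some $\ell>0$ there is a smooth path $e_t:\mathcal P\to\W$, $t\in[0,1]$, of $(\ell,k\ell)$-periodic contact embeddings such that $e_0=S_k$,
$$
e_1(\mathcal P)\subset\mathcal P':=\{|u|\leq1,\ x\in[-1,2]^n,\ |y-\bar y|\leq2\},\qquad\text{and}\qquad\kappa_{e_1}^2\leq k^{\gamma+\varepsilon}.
$$
\end{proposition}

The construction depends on two integers $M\geq3$ and $J\geq 1$. We set
$$
\Lambda=M^n,\qquad N=M^J,\qquad L=\Lambda^J,\qquad\delta_d=\tfrac14(2M)^{-d}.
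$$
We write $X\la Y$ if $X\leq C_MC^JY$, where $C$ depends only on $n$, and $C_M$ only on $n$ and $M$. Choosing first $M$ and then $J$ large makes $C_MC^J$ smaller than any given positive power of $N$.

For $i\in\{0,\dots,M-1\}^n$, define the lifts
$$
Z_i(s,u,x,y)=\Big(\frac s\Lambda,\ M\Lambda u,\ Mx-i,\ y\Big),\qquad
\sigma_i(s,u,x,y)=\Big(\Lambda s,\ \frac{u}{6M\Lambda},\ \frac{\one}3+\frac{2i+x}{6M},\ y\Big).
$$
The $\Lambda$ tubes $\sigma_i(\U)$ are pairwise disjoint. For $1\leq d\leq J$, let $\chi_d:\R\to[0,1]$ be smooth, supported in $(1,\Lambda^d-1)$ and equal to $1$ on $[3,\Lambda^d-3]$, with $|\chi_d'|\leq1$ and with all derivatives bounded independently of $d$.

We need three lemmas. The first one stacks the tubes $\sigma_i(\U)$. It is essential that the bound in (i) contains no factor $C_M$.

\begin{lemma}\label{lem:stack}
There are contact embeddings $\iota_i:\U\to\U$ and contactomorphisms $G_d$ of $\W$, compactly supported in $\{1<s<\Lambda^d-1,\ x\in(\frac14,\frac34)^n\}$, such that
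\begin{itemize}
\item[(i)] $\kappa_{\iota_i}\ll\Lambda$;
\item[(ii)] $G_d\circ\sigma_i=\iota_i$ on $\U\cap\{1<s<\Lambda^{d-1}-1\}$;
\item[(iii)] $G_d(\mathcal O)\subset\U$ and $\kappa_{G_d}\leq C_M$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\Omega=\{|u|<1,\ x\in(\frac14,\frac34)^n,\ |y-\bar y|<2\}$.

\textit{Step 1. The embeddings.} Equip $S^{2n-1}\subset\CC^n$ with $\theta_0={\rm Im}(\bar w\cdot dw)$. The circle action
$$
\rho_s={\rm diag}(e^{2\pi\ii s},e^{-2\pi\ii s},1,\dots,1)
$$
has the contact Hamiltonian $H=2\pi(|w_1|^2-|w_2|^2)$. Since $SU(2)$ is simply connected, there is a smooth homotopy $\rho_s^t\in SU(2)$ of $1$-periodic loops with $\rho^1_s=\rho_s$ and $\rho^0_s={\rm id}$. Let $w_*=(1,0,\dots,0)$. The compact set of all points $\rho^t_sw_*$ has measure zero in $S^{2n-1}$. By (A3), a neighborhood of it admits a contact embedding $\Pi$ into $\V$, with $\Pi^*\theta=\mu\theta_0$. Composing $\Pi$ with a dilation, we make $\mu$ as small as we like and the image as close to $\bar v$ as we like.

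Darboux's theorem and a dilation give a contact embedding $\phi$ of $I\times\{|y-\bar y|\leq2\}$ into a small neighborhood of $w_*$ such that $\phi^*(\theta_0/H)=c\,\theta$, with a constant $0<c<\frac12$. All these choices are independent of $M$.

Number the indices $i$ by $m_i\in\{0,\dots,\Lambda-1\}$. Let $\iota_i$ be the suspension of $\Pi\circ\rho_{m_is}\circ\phi$, followed by $S_\Lambda$. Explicitly,
\begin{equation}\label{eq:iota}
\iota_i(s,u,v)=\Big(\Lambda s,\ \mu(w)H(w)\frac{cu-m_i}{\Lambda},\ \Pi(w)\Big),\qquad w=\rho_{m_is}\phi(v).
\end{equation}
Then $\lambda_{\iota_i}=c\mu H\gg1$ and $|D\iota_i|\ll\Lambda$, which proves (i). The sets $\iota_i(\U)$ lie in $\Omega$. They are pairwise disjoint, because the image point determines $cu-m_i$, and hence $m_i$.

\textit{Step 2. The isotopy near the axis.} We claim that the germs of the $\iota_i$ along the axis can be deformed to those of the $\sigma_i$, keeping the $\Lambda$ images of the axis pairwise disjoint and inside $\Omega$. All intermediate maps will be suspensions of $1$-periodic families, followed by $S_\Lambda$.

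First replace $\phi$ by $U_i\phi$, where $U_i$ is a unitary map close to the identity and joined to it by a short path. The image of the axis is still described by \eqref{eq:iota} with $u=0$ and $w=\rho_{m_is}U_i\phi(\bar v)$. Since $H(w)>0$, these curves remain disjoint. Put $w^{(i)}=U_i\phi(\bar v)$. We choose the $U_i$ one after another so that
$$
w^{(i)}\notin\big\{(\rho^t_{m_is})^{-1}\rho^t_{m_ls}\,w^{(l)}:\ s,t\in[0,1]\big\}\qquad\text{whenever }m_l<m_i.
$$
This is possible because these sets are smooth images of a square, and $2n-1\geq3$.

Next replace $\rho_{m_is}$ by $\rho^t_{m_is}$ and let $t$ go from $1$ to $0$. For each $s$ and $t$, the points $\rho^t_{m_is}w^{(i)}$ are distinct, so the curves remain disjoint. Their $u$-coordinates are $\ll\mu m_i/\Lambda\leq\mu$ in absolute value, so they stay in $\Omega$.

We are left with families independent of $s$, that is, with germs of contact embeddings at $\bar v$ having distinct values. The $\sigma_i$ are of the same form. Move the $\Lambda$ values to those of the $\sigma_i$ without collisions, by composing with translations of $\V\cong\HH^{n-1}$, and then apply (A2). This proves the claim.

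\textit{Step 3. The ambient maps.} By compactness, for some $r_0>0$ the maps of Step 2 are defined on $D_{r_0}\U$ and have pairwise disjoint images in $\Omega$. Follow first the path $\sigma_i\circ D_r$ with $r$ going from $1$ to $r_0$, then the reversed path of Step 2 composed with $D_{r_0}$, and then $\iota_i\circ D_r$ with $r$ going back to $1$. This joins $(\sigma_i)$ to $(\iota_i)$ through $(1,\Lambda)$-periodic embeddings of $\Lambda$ disjoint copies of $\U$. Their first coordinate is always $\Lambda s$, and at all positive times their images lie in $\Omega$.

By (A1), this path is induced by a $\Lambda$-periodic Hamiltonian $H_t$, $t\in[0,1]$, supported in a tube inside $\{|u|<1,\ x\in(\frac14,\frac34)^n\}$. Choose $t_0>0$, independent of $d$, such that up to time $t_0$ the flow of $\chi_d(s)H_t$ moves points by less than $1$. For $t\geq t_0$, multiply $H_t$ by a periodic cutoff function supported in $\Omega$ and equal to $1$ near the images. Let $G_d$ be the time-one map of $\chi_d(s)H_t$.

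The trajectories relevant for (ii) have constant $s$ and lie where $\chi_d=1$, so (ii) holds. A point of $\mathcal O$ lies in $\U$ at time $t_0$, and after that $\U$ is invariant. The vector fields have derivatives bounded independently of $d$. This proves (iii).
\end{proof}

The second lemma opens gaps between the $\Lambda$ subcubes of $I$, so that Lemma \ref{lem:stack} can be applied to them. Define the \emph{cores}
$$
\mathcal C_d=(1,\Lambda^d-1)\times(\delta_d,1-\delta_d)^n\subset\R^{n+1}\quad(d\geq1),\qquad\mathcal C_0=\emptyset.
$$
We write tangent vectors as $X=(\dot s,\dot u,\dot x,\dot y)$.

\begin{lemma}\label{lem:open}
For $1\leq d\leq J$ there is a lift $B_d$ of a diffeomorphism compactly supported in $\mathcal C_d$ such that $B_d\circ Z_i^{-1}=\sigma_i$ over $\mathcal C_{d-1}$ for all $i$. On $\mathcal O$ we have $1\la\lambda_{B_d}\la M^d$. Moreover, if $\zeta\in\mathcal O$ satisfies $\lambda_{B_d}|u|\leq\frac13$ and $\min_ay_a\geq\frac1{4n}$, then $B_d(\zeta)\in\mathcal O$ and
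\begin{equation}\label{eq:DB}
|DB_d(\zeta)X|\la(1+M^d|\chi_d'(s)|)\,|\dot s|+M^{2d}(|\dot u|+|\dot x|)+|\dot y|.
\end{equation}
\end{lemma}

\begin{proof}
Choose a diffeomorphism $b_d$ of $\R$, compactly supported in $(\delta_d,1-\delta_d)$, such that
$$
b_d\Big(\frac{l+\xi}M\Big)=\frac13+\frac{2l+\xi}{6M}\qquad\text{for }l=0,\dots,M-1\text{ and }\delta_{d-1}\leq\xi\leq1-\delta_{d-1}.
$$
The intervals where $b_d$ is not prescribed have length $\delta_d$ or $4\delta_d$, and their images have length between $\frac1{6M}$ and $1$. Hence we can arrange that $1\la b_d'\la M^d$ and $|b_d''|\la M^{2d}$. Also $|b_d(\xi)-\xi|\leq\frac23$.

Put $b(s,\xi)=\xi+\chi_d(s)(b_d(\xi)-\xi)$, and let $B_d$ be the lift of $(s,x)\mapsto(s,b(s,x_1),\dots,b(s,x_n))$. The first assertion is clear. On $\mathcal O$, the factor $\lambda=\lambda_{B_d}$ and the coordinates $y'$, $u'$ of the image are given by
$$
\frac1\lambda=\sum_a\frac{y_a}{\partial_\xi b(s,x_a)},\qquad y_a'=\frac{\lambda y_a}{\partial_\xi b(s,x_a)},\qquad u'=\lambda u-\sum_ay_a'\,\partial_sb(s,x_a).
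$$
This yields the bounds on $\lambda$, as well as $y'_a\geq0$ and $|u'|\leq\frac13+\frac23$. The derivatives of $\log\lambda$ and $y'$ along $X$ are
$$
\ll\max_a\big(|X\log y_a|+|X\log\partial_\xi b(s,x_a)|\big)\la|\dot y|+M^{2d}|\dot x|+M^d|\chi_d'||\dot s|
$$
in absolute value. Differentiating $b(s,x_a)$ and the formula for $u'$ now gives \eqref{eq:DB}.
\end{proof}

Nothing is gained in the gaps, so we have to stretch less there. To share this loss evenly among the lines $x={\rm const}$, we shift the grid of cubes after every $s$-interval of length $L$. The third lemma provides the shifts, and the factor $\omega$ by which the stretching is slowed down. Here $\|\cdot\|$ is the distance to $\Z$, and $\nabla$ acts on $x$.

\begin{lemma}\label{lem:weight}
There are an integer $P$, a number $c\in\frac1P\Z$, and smooth positive functions $\omega_0(s)$ and $\omega_1(s,x)$ of period $PL$ in $s$ with the following properties, where $\omega=\omega_0+\omega_1$ and $\varrho(s)=1+{\rm dist}(s,L\Z)$.
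\begin{itemize}
\item[(i)] $(L/\varrho)^{\frac3{2n}}\ll\omega_0\ll(L/\varrho)^{\frac3{2n}}$ and $|\omega_0'|\ll\omega_0/\varrho$.
\item[(ii)] $\omega_1\la\sqrt N$, $|\nabla\omega_1|\la N$ and $|\partial_s\omega_1|\leq\omega_1/L$.
\item[(iii)] If $\nu\in\Z$, $\nu L\leq s\leq(\nu+1)L$, and $\|M^l(x_a-\nu c)\|\leq\delta_{J-l}$ for some $a$ and some $1\leq l\leq J$, then $\omega_1(s,x)\gg M^{(J-l)/2}$.
\item[(iv)] The mean value $\bar\omega$ of $\omega(\cdot,x)$ does not depend on $x$, and $1\ll\bar\omega\la1$. The function $\Psi(s,x)=\int_0^s(\omega(s',x)-\bar\omega)\,ds'$ satisfies $|\Psi|+|\nabla\Psi|\la LN$ and $|\nabla^2\Psi|\la LN^2$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $\omega_0(s)=(\sin^2(\pi s/L)+L^{-2})^{-3/(4n)}$ satisfies (i), and its mean value is $\ll 1$ because $\frac3{2n}<1$.

Let $R_l=\lceil M^{(J-l)/2}\rceil$, so that $M^lR_l^2\leq4N$. Let $P\in(N,2N]$ be a prime. For $0<r<R_l$, the number $rM^l$ is invertible modulo $P$, so the average of $\|rM^lc\|^{-1}$ over $c=\frac1P,\dots,\frac{P-1}P$ is $\ll\log P$. We can thus fix $c$ such that
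\begin{equation}\label{eq:dioph}
\sum_{l=1}^J\frac1{R_l}\sum_{0<r<R_l}\frac1{\|rM^lc\|}\ll J\log P\la1.
\end{equation}
Let $F_R(\xi)=\sum_{|r|<R}(1-|r|/R)e^{2\pi\ii r\xi}$ be the Fej\'er kernel. It satisfies $0\leq F_R\leq R$, $|F_R'|\ll R^2$, and $F_R(\xi)\geq R/3$ for $\|\xi\|\leq\frac1{2R}$. Hence (ii) and (iii) hold for
$$
\omega_1(s,x)=\sum_{\nu\in\Z}\frac1{\cosh(s/L-\nu)}\sum_{a=1}^n\sum_{l=1}^JF_{R_l}\big(M^l(x_a-\nu c)\big).
$$

To prove (iv), expand the kernels. The terms with $r=0$ give an $L$-periodic function of $s$ of size $\ll J$. A term with $r\neq0$ has the form $e^{2\pi\ii rM^lx_a}\varphi(s)$, where $|\varphi|\ll1$ and $\varphi(s+L)=e^{-2\pi\ii rM^lc}\varphi(s)$. Summing a geometric series, we see that $\int_0^{PL}\varphi=0$ and $|\int_0^s\varphi|\ll L/\|rM^lc\|$. By \eqref{eq:dioph}, the total contribution of these terms to $|\nabla^m\Psi|$ is $\la L\max_l(M^lR_l)^mR_l$ for $m=0,1,2$. This gives (iv).
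\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:tube}]
Let $\tau=A^{-J}N^{-n-1}$. The constant $A\geq 1$ depends only on $n$ and is fixed in Step 3, and the implied constants up to that point do not depend on it. We assume that $J$ is large in terms of $M$.

\textit{Step 1. A stretch with variable speed.} Let $\eta:\R^n\to[0,1]$ be a smooth function supported in $[-2,3]^n$ and equal to $1$ near $[-1,2]^n$. Put
$$
\Phi(s,x)=\tau\big(\bar\omega s+\eta(x)\Psi(s,x)\big),\qquad k=\frac1{\tau\bar\omega},\qquad\ell=\frac{PL}k .
$$
Then $\partial_s\Phi>0$, and $\partial_s\Phi=\tau\omega$ where $\eta=1$. Since $LN=N^{n+1}$, Lemma \ref{lem:weight} gives
\begin{equation}\label{eq:Phi}
|\nabla\Phi|\la A^{-J},\qquad|\nabla^2\Phi|\la N,\qquad k\ga N^{n+1}.
\end{equation}
Let $R$ be the lift of the inverse of $(s,x)\mapsto(\Phi(s,x),x)$. It is $(\ell,k\ell)$-periodic and equals $S_k$ for $x\notin[-2,3]^n$. It maps $\zeta_0=(s_0,u_0,x,y_0)$ to $\zeta=(s,u,x,y)$, where
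\begin{equation}\label{eq:R}
\Phi(s,x)=s_0,\qquad u=\frac{u_0\,\partial_s\Phi}{1+u_0\,\one\cdot\nabla\Phi},\qquad y=\frac{y_0+u_0\nabla\Phi}{1+u_0\,\one\cdot\nabla\Phi}.
\end{equation}
From now on $|u_0|\leq1$ and $|y_0-\bar y|\leq\frac1{2n}$. If $A$ is large, then $\zeta\in\W$, $|u|\leq2\partial_s\Phi$ and $\min_ay_a\geq\frac1{4n}$.

\textit{Step 2. Stacking at all scales.} A \emph{cell of generation $0$} is a set $[\nu L,(\nu+1)L]\times I'$, where $\nu\in\Z$ and $I'$ is a translate of $I$ by a vector of $\nu c\one+\Z^n$ that meets $I$. A cell of generation $j<J$ has $\Lambda$ children of generation $j+1$. They are obtained by dividing its cube into equal subcubes and keeping the $s$-interval. For a cell $\Gamma=[\nu L,(\nu+1)L]\times(x_\Gamma+M^{-j}I)$ we write $d=J-j$ and
$$
Z_\Gamma(s,u,x,y)=\big(\Lambda^{-j}(s-\nu L),\ (M\Lambda)^ju,\ M^j(x-x_\Gamma),\ y\big).
$$
Thus $\lambda_{Z_\Gamma}=M^j$, and $Z_{\Gamma'}=Z_i\circ Z_\Gamma$ for the $i$th child $\Gamma'$. The \emph{core} of $\Gamma$ is the open set that corresponds to $\mathcal C_d$ under $Z_\Gamma$. It contains the cores of the children.

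We call $\Gamma$ \emph{active} if $j<J$, all its ancestors are active, and $\min_\Gamma\omega_1\leq M^{d/2}$. For an active cell put
$$
E_\Gamma=Z_\Gamma^{-1}\circ G_d\circ B_d\circ Z_\Gamma,
$$
and let $E_\Gamma={\rm id}$ otherwise. This is a contactomorphism of $S^*\R^{n+1}$ supported over a compact subset of the core of $\Gamma$. Let $E_j$ be the product of the $E_\Gamma$ over all cells of generation $j$, and let $E=E_0\circ E_1\circ\dots\circ E_{J-1}$. Then $E$ is $(PL,PL)$-periodic.

\textit{Step 3. The local form of $E$.} Let $\zeta=R(\zeta_0)$. If $(s,x)$ lies in no cell, then $E(\zeta)=\zeta$. Otherwise, let $\Gamma$ be the smallest cell whose core contains $(s,x)$ and whose ancestors are all active. If there is no such cell, let $\Gamma$ be a cell of generation $0$ containing $(s,x)$. Let $j$ be the generation of $\Gamma$, and $d=J-j$. We claim that at $(s,x)$,
\begin{equation}\label{eq:omega-up}
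\omega\la M^{3d/2}\qquad\text{and}\qquad|\partial_s\omega|\ll\Lambda^{-j}\omega .
\end{equation}
Indeed, $\varrho(s)\geq\Lambda^j$, which gives the second estimate and $\omega_0\ll M^{3d/2}$. If $j=0$, then $\omega_1\la M^{d/2}$ by Lemma \ref{lem:weight}(ii). If $j\geq1$, then the parent of $\Gamma$ is active, and the derivative bounds in Lemma \ref{lem:weight}(ii) give $\omega_1\la M^{d/2}+NM^{-j}\la M^d$.

By \eqref{eq:omega-up}, the $u$-coordinate of $Z_\Gamma(\zeta)$ has absolute value at most
$$
2(M\Lambda)^j\tau\omega=2A^{-J}M^{-(n+1)d}\omega\la A^{-J}M^{-d}.
$$
We now fix $A$ so large that $Z_\Gamma(\zeta)$ lies in $\mathcal O$ and, if $d\geq 1$, satisfies the assumptions of Lemma \ref{lem:open}. Put $T=G_d\circ B_d$ if $\Gamma$ is active, and $T={\rm id}$ otherwise. Then $T(Z_\Gamma(\zeta))\in\U$.

The maps $E_l$ with $l>j$ are the identity near $\zeta$, by the choice of $\Gamma$. If $j\geq1$, the point $E_\Gamma(\zeta)$ lies in $Z_\Gamma^{-1}\U$ and over the core of $\Gamma$. Suppose that $\Gamma$ is the $i$th child of $\hat\Gamma$. At all such points, Lemmas \ref{lem:stack} and \ref{lem:open} give
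$$
Z_{\hat\Gamma}\circ E_{\hat\Gamma}=G_{d+1}\circ B_{d+1}\circ Z_i^{-1}\circ Z_\Gamma=\iota_i\circ Z_\Gamma .
$$
The image of $E_\Gamma(\zeta)$ under $E_{\hat\Gamma}$ therefore lies in $Z_{\hat\Gamma}^{-1}\U$ and over the core of $\hat\Gamma$, and we can repeat the argument. Hence at $\zeta$, with equality also of the differentials,
\begin{equation}\label{eq:local}
E=Z_{\Gamma_0}^{-1}\circ\iota_{i_1}\circ\dots\circ\iota_{i_j}\circ T\circ Z_\Gamma .
\end{equation}
Here $\Gamma_0\supset\Gamma$ has generation $0$, so $Z_{\Gamma_0}$ is a translation. In particular, $E(\zeta)\in\mathcal P'$.

\textit{Step 4. The distortion.} Let $\zeta_0\in\mathcal P$, and let $X_0\in\ker\beta$ be a unit vector at $\zeta_0$. Differentiate \eqref{eq:R}, using \eqref{eq:Phi}, \eqref{eq:omega-up}, $\omega\gg1$ and $|\nabla\omega|\la N$. The components of $DR\,X_0$ satisfy
$$
|\dot s|\ll\frac1{\tau\omega},\qquad|\dot x|\leq1,\qquad|\dot y|\ll1+|\nabla^2\Phi|+\tau|\nabla\omega||\dot s|\la N,
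$$
$$
|\dot u|\la\tau\omega N+\tau|\nabla\omega|+\tau|\partial_s\omega||\dot s|\la\tau\omega N+\Lambda^{-j}.
$$
Consequently, the components of $X=D(Z_\Gamma\circ R)X_0$ satisfy
\begin{equation}\label{eq:X}
|\dot s|\la\frac{NM^{nd}}\omega,\qquad|\dot u|+|\dot x|\la NM^{-d},\qquad|\dot y|\la N .
\end{equation}
We claim that
\begin{equation}\label{eq:T}
\lambda_T^{-1/2}|DT\,X|\la NM^{(n-\frac12)d}.
\end{equation}
If $\Gamma$ is not active, then $\omega\gg M^{d/2}$, and \eqref{eq:T} follows from \eqref{eq:X}. If $\Gamma$ is active, then $(s,x)$ is not in the core of any child, and there are two cases. If ${\rm dist}(s,L\Z)\leq\Lambda^{j+1}$, then $\omega\ga M^{3d/2}$ by Lemma \ref{lem:weight}(i). Otherwise $\chi_d'=0$ at $Z_\Gamma(\zeta)$, and Lemma \ref{lem:weight}(iii) applies with $l=j+1$, so that $\omega\ga M^{d/2}$. In both cases, \eqref{eq:DB} and \eqref{eq:X} give
$$
|DB_d\,X|\la NM^{(n-\frac12)d}+NM^d\la NM^{(n-\frac12)d}.
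$$
Since $\lambda_{B_d}\ga1$ and $\kappa_{G_d}\leq C_M$, this proves \eqref{eq:T}.

Finally, $\lambda_R\geq\frac12$ and $\lambda_{Z_\Gamma}=M^j$. Thus \eqref{eq:local}, \eqref{eq:T} and Lemma \ref{lem:stack}(i) yield
$$
\kappa_{E\circ R}(\zeta_0)\la\Lambda^j\cdot NM^{(n-\frac12)d}\cdot M^{-j/2}=N^{n+\frac12}.
$$

\textit{Step 5. Conclusion.} Let $e_1=E\circ R$ on $\mathcal P$. We have shown that $\kappa_{e_1}^2\la N^{2n+1}\la k^\gamma$. Choosing first $M$ and then $J$ large, we obtain $\kappa_{e_1}^2\leq k^{\gamma+\varepsilon}$ with $k$ arbitrarily large.

Let $e_t$ be the conjugate of $E\circ R$ by the translation $x\mapsto x+4(1-t)\one$. Step 3 applies to all $x\in\R^n$, so $e_t(\mathcal P)\subset\W$. Since $E\circ R=S_k$ for $x\notin[-2,3]^n$, we have $e_0=S_k$ on $\mathcal P$.
\end{proof}

\section{The Gr\"otzsch problem for Kor\'anyi rings}\label{sec3}

We begin with logarithmic coordinates on $\HH^n_*=\HH^n\setminus\{0\}$, a variant of those in \cite{BFP}. They are valid for all $n\geq1$. Put
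$$
s=\log\|(z,t)\|,\qquad u=e^{-2s}t=\sin\psi,\qquad w=e^{-s+\ii\psi/2}z .
$$
Then $|w|^2=\cos\psi$, and a direct computation gives
$$
\tfrac12e^{-2s}\Theta=u\,ds+{\rm Im}(\bar w\cdot dw).
$$
We regard $(u,w)\neq0$ as homogeneous coordinates, identifying $(u,w)$ with $(r^2u,rw)$ for $r>0$. Every diffeomorphism that commutes with this scaling and preserves the form on the right induces a contactomorphism of $\HH^n_*$. Examples are
$$
S_\varphi(s,u,w)=\Big(\varphi(s),\frac u{\varphi'(s)},w\Big)\qquad\text{and}\qquad Y_r(s,u,w)=\big(s,\,u,\,r^{-1}{\rm Re}\,w+\ii r\,{\rm Im}\,w\big),
$$
where $\varphi$ is an increasing diffeomorphism of $\R$. For $\varphi(s)=ks$ we get the radial stretch $g^*=S_k$. Heisenberg dilations become translations in $s$, and Kor\'anyi rings become slabs.

In the normalization $|w|=1$ we have $u=\tan\psi$, and on horizontal vectors
$$
\frac{|dz|^2}{|z|^2}=(1+u^2)\,ds^2+\frac{du^2}{4(1+u^2)}+g_{FS},
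$$
where $g_{FS}$ is the Fubini--Study metric in the variable $[w]\in\CC P^{n-1}$. The map $S_\varphi$ fixes $[w]$. If $\varphi'\geq1$, its differential in the other two directions is triangular in orthonormal frames, with diagonal entries $a,1/a$ and off-diagonal entry $b$, where
\begin{equation}\label{eq:Sphi}
a^2=(\varphi')^2\cos^2\psi+\sin^2\psi,\qquad|b|\leq|\varphi''\sin\psi|,\qquad K_{S_\varphi}+K_{S_\varphi}^{-1}=a^2+a^{-2}+b^2 .
\end{equation}
This includes the formula for $K_{g^*}$ stated in the introduction.

Now let $n\geq2$. The set $\mathcal N=\{|u|+|{\rm Re}\,w|^2\leq|{\rm Im}\,w|^2\}$ is mapped into itself by $S_k$ and $Y_r$ for $k,r\geq1$. By (A3), we may identify $\V$ with $S^{2n-1}\setminus\{(1,0,\dots,0)\}$ so that $\bar v$ corresponds to $(\ii,0,\dots,0)$. After rescaling $u$ by the conformal factor, this identifies $\W$ with an open subset of $\HH^n_*$, compatibly with $s$ and $S_k$. Then $\mathcal N$ is a tube in $\W$ and a neighborhood of the axis. By compactness and translation invariance, $K_f$ is comparable to $\kappa_f^2$ for contact embeddings between two fixed tubes.

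Fix a tube $\B=D_{r_1}\mathcal P$ whose interior contains $\mathcal N$ and $\mathcal P'$. We extend the embedding of Proposition \ref{prop:tube} to $\HH^n_*$. The distortion of the extension is not controlled everywhere, but every orbit meets the uncontrolled region at most once.

\begin{lemma}\label{lem:h}
Let $\varepsilon$ and $k$ be as in Proposition \ref{prop:tube}. There is a contactomorphism $h=g_2\circ S_k\circ g_1$ of $\HH^n_*$, where $g_1,g_2$ are time-one maps of contact Hamiltonians periodic in $s$, such that $h(\B)\subset\B$ and
$$
K_h(\zeta)\ll k^{\gamma+\varepsilon}\qquad\text{whenever }\zeta\in\B\text{ or }h(\zeta)\notin\B .
$$
\end{lemma}

\begin{proof}
Fix $r_2$ with $D_{r_2}\B\subset\mathcal N$. Cutting off the Hamiltonian of the dilations, we get a contactomorphism $\tilde D$ of $\HH^n_*$ that commutes with translations in $s$ and equals $D_{r_2}$ on $\B$. It does not depend on $k$. Put $g_1=Y_{\sqrt k}\circ\tilde D$ and $h_0=S_k\circ g_1$.

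Outside $\mathcal N$ we may normalize $u^2+|{\rm Re}\,w|^4=1$, and then $|{\rm Im}\,w|^2\leq2$. In this normalization,
$$
(S_k\circ Y_{\sqrt k})^{-1}(s,u,w)=\big(s/k,\,u,\,{\rm Re}\,w+\ii k^{-1}{\rm Im}\,w\big).
$$
This map is $1$-Lipschitz and multiplies the contact form by $1/k$. Hence $K_{h_0^{-1}}\ll k$ outside $\mathcal N$.

On $\B$, the embedding $h_0=S_k\circ Y_{\sqrt k}\circ D_{r_2}$ can be joined to $e=e_1\circ D_{1/r_1}$ through $(\ell,k\ell)$-periodic contact embeddings into $\W$. Indeed, decrease the parameter of $Y$ to $1$, change $r_2$ to $1/r_1$, and then follow $e_t\circ D_{1/r_1}$. The first and the last embedding take values in the interior of $\B$. We arrange the same for the whole path by composing it on the left with $D_r$, where $r$ first decreases from $1$ to a small value and returns to $1$ at the end.

By (A1), there is a map $g_2$ of the required form, supported in the interior of $\B$, such that $h=g_2\circ h_0$ equals $e$ on $\B$. Thus $h(\B)\subset\B$ and $K_h\ll k^{\gamma+\varepsilon}$ on $\B$. Outside $\B$ we have $h^{-1}=h_0^{-1}$, which gives the remaining estimate.
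\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:Ring}]
Apply Lemma \ref{lem:h} with a large value $k_0$ of the parameter. We first make $h$ a translation near the ends of a long slab $\{0\leq s\leq T\}$. Multiply the Hamiltonian of $g_1$ by a cutoff function of $s$ supported in $[1,T-1]$ and equal to $1$ on $[2,T-2]$. Do the same for $g_2$ with $k_0T$ in place of $T$. Replace $S_{k_0}$ by $S_\varphi$, where $\varphi$ maps $[0,T]$ onto $[0,k_0T]$, equals $k_0s$ on $[1,T-1]$, and has slope $1$ near the endpoints.

The resulting map $\tilde h$ takes $\{0\leq s\leq T\}$ onto $\{0\leq s\leq k_0T\}$ and is a translation near both ends. Moreover, $\tilde h^{-1}=h^{-1}$ except within a distance from the ends that does not depend on $T$. Fix $T$ so large that the region where $\tilde h^{-1}=h^{-1}$ contains $m=\lfloor k_0\rfloor-1$ disjoint slabs of length $T$.

We define maps $f_j:\{0\leq s\leq T\}\to\{0\leq s\leq T_j\}$ inductively. Let $f_0={\rm id}$. Let $f_{j+1}$ be $\tilde h$, followed by the map that acts as a translated copy of $f_j$ on each of the $m$ slabs and by translations on the remaining pieces. Each $f_j$ is a smooth contactomorphism and a translation near both ends. Since $T_{j+1}=mT_j+(k_0-m)T$, the length $T_j$ is comparable to $m^j$.

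Near any point, $f_j$ is a composition of translations and at most $j$ copies of $\tilde h$. All of these copies, except possibly the last, coincide with $h$. Translations preserve $\B$, and $h(\B)\subset\B$. Hence at most one copy of $h$ takes the point from outside $\B$ into $\B$. Lemma \ref{lem:h} now gives, with $C$ depending only on $n$,
$$
K(f_j)\leq K(\tilde h)\,K(h)\,\big(Ck_0^{\gamma+\varepsilon}\big)^j .
$$
We choose $k_0$, depending on $n$ and $\varepsilon$, so large that $Ck_0^{\gamma+\varepsilon}\leq m^{\gamma+2\varepsilon}$. Then $K(f_j)\ll T_j^{\gamma+2\varepsilon}$.

Given a large $k$, choose $j$ with $T_j\leq k\log\frac1q<T_{j+1}$. Let $g=S_{\varphi_2}\circ f_j\circ S_{\varphi_1}$, where $\varphi_1:[\log q,0]\to[0,T]$ and $\varphi_2:[0,T_j]\to[k\log q,0]$ have slope $1$ near the endpoints. They can be chosen with $\varphi_i'$, $1/\varphi_i'$ and $|\varphi_i''|$ all $\ll1$, so that $K(g)\ll k^{\gamma+2\varepsilon}$. For bounded $k$, a single map $S_\varphi$ suffices. Since $\varepsilon$ is arbitrary, the theorem follows.
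\end{proof}

\section{H\"older continuity and higher integrability}\label{sec4}

\begin{proof}[Proof of Theorem \ref{Thm:Exponents}]
\textit{Step 1. The upper bound.} We may assume that $K$ is large. Apply Theorem \ref{Thm:Ring} with $q=\frac12$ and with $k\gg K^{1/(\gamma+\varepsilon)}$ chosen so that $K(g)\leq K$. Extend $g$ periodically in $s$ to $\HH^n_*$, and put $g(0)=0$. Then $\|g(z,t)\|$ is comparable to $\|(z,t)\|^k$, so the metric dilatation is finite also at the origin. Thus $g^{-1}$ is $K$-quasiconformal on $\HH^n$, and its H\"older exponent at the origin is $1/k$. Hence $\alpha_n(K)\ll K^{-1/(\gamma+\varepsilon)}$.

\textit{Step 2. The middle inequality.} Let $f$ be quasiconformal with $\|D_Hf\|\in L^p_{\rm loc}$, $p>Q$. By local quasisymmetry \cite{KR95,HeK}, $({\rm diam}\,f(B))^Q$ is at most a constant times $\int_BJ_f$ for small balls $B$. By H\"older's inequality, this is $O(|B|^{1-Q/p})$. So $f$ is locally $(1-Q/p)$-H\"older continuous.

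\textit{Step 3. The lower bound.} We follow Gehring's method \cite{Ge73}, in the form given by Iwaniec \cite{Iw}, and keep track of $K$. Let $f$ be $K$-quasiconformal and put $\vartheta=1-1/Q$. Let $\eta$ be a standard cutoff function for a pair of balls $B\subset2B$ compactly contained in the domain, where $B$ has radius $r$. Apply the Sobolev inequality $\|v\|_{1/\vartheta}\ll\|\nabla_Hv\|_1$, see \cite{CDG}, to $v=\eta\circ f^{-1}$. Since $\|(D_Hf)^{-1}\|\leq\sqrt K J_f^{-1/Q}$, a change of variables gives $(\int_BJ_f)^\vartheta\ll\sqrt Kr^{-1}\int_{2B}J_f^\vartheta$. That is,
\begin{equation}\label{eq:RH}
\frac1{|B|}\int_BJ_f\ll A\Big(\frac1{|2B|}\int_{2B}J_f^\vartheta\Big)^{1/\vartheta},\qquad A=K^{\frac1{2\vartheta}}=K^{\frac{n+1}{2n+1}}.
\end{equation}

Fix a ball $B_0$ compactly contained in the domain, and let $F={\rm dist}(\cdot,\HH^n\setminus B_0)^QJ_f$, extended by zero. If the center of a ball $B$ has distance at least $3r$ from $\HH^n\setminus B_0$, then \eqref{eq:RH} holds for $F$. Otherwise the average of $F$ over $B$ is at most $\mu_0=C\int_{B_0}J_f$. Let $\mathcal M$ be the uncentered maximal operator. For $\mu>\mu_0$, the reverse weak type inequality for $\mathcal MF$ and the weak type inequality for $\mathcal M(F^\vartheta)$ yield
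$$
\int_{\{F>\mu\}}F\ll\mu\,|\{\mathcal MF>\mu\}|\leq\mu\,\Big|\Big\{\mathcal M(F^\vartheta)>\Big(\frac\mu{CA}\Big)^\vartheta\Big\}\Big|\ll A^\vartheta\mu^{1-\vartheta}\int_{\{F>\mu/(C'A)\}}F^\vartheta .
$$
Multiply by $\delta\mu^{\delta-1}$, where $0<\delta\leq1$, and integrate over $\mu_0<\mu<T$. We obtain
$$
\int F\min(F,T)^\delta\leq\mu_0^\delta\int F+C''\delta A^{1+\delta}\int F\min(F,T)^\delta .
$$
For $\delta=c/A$, with a small $c=c(n)>0$, the last term can be absorbed. Letting $T\to\infty$, we get $J_f\in L^{1+\delta}_{\rm loc}$. Hence $p_n(K)\geq Q(1+c/A)$.
\end{proof}

The last proof uses only the fact that the radial stretch has distortion $1$ on the vertical axis.

\begin{proof}[Proof of Theorem \ref{Thm:Gehring}]
Let $k=\sqrt K$ and $p_0=Qk/(k-1)$. Suppose that $1\leq\varphi'\leq k$ and $|\varphi''|\leq k-1/k$. Then \eqref{eq:Sphi} and the convexity of $x+1/x$ give
$$
K_{S_\varphi}+K_{S_\varphi}^{-1}\leq(K+K^{-1})\cos^2\psi+2\sin^2\psi+(k-1/k)^2\sin^2\psi=K+K^{-1},
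$$
so $K(S_\varphi)\leq K$. Choose such a $\varphi$ with $\varphi(s)=s$ for $s\geq-1$, with $\varphi'=k$ on $[-s_0-m-2,-s_0]$, and with $\varphi'=1$ near $-\infty$. Here $m$ is a large integer, while $s_0$ and the restriction of $\varphi$ to $[-s_0,\infty)$ do not depend on $m$. Then $f=S_\varphi^{-1}$ is a smooth $K$-quasiconformal contactomorphism of $\HH^n$, equal to the identity outside the unit ball $B$.

Let $\zeta_i$, $i=1,\dots,m$, be the point of the positive vertical axis with $\log\|f(\zeta_i)\|=-s_0-i$. Since $K_f(\zeta_1)=1$, (A2) shows that the rescalings of $f$ at $\zeta_1$ converge smoothly to a similarity, along a smooth path. Cutting off the Hamiltonian of the final part of this path, we can modify $f$ in a tiny ball about $\zeta_1$ so that it becomes a similarity on a smaller ball $B_1$. The modification has distortion close to $1$, hence less than $K$. We copy it by dilations to the other points $\zeta_i$.

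The new map $f$ is a similarity on $m$ disjoint balls $B_i\subset B$. Their radii are $r_i=c\,e^{-ki}$, and the radii of their images are $r_i'=c'e^{-i}$, with $c,c'$ independent of $m$. The terms of the sum
$$
\Sigma(p)=\sum_{i=1}^mr_i^Q\,(r_i'/r_i)^p
$$
are all equal when $p=p_0$. So we can choose $m$, and then $p<p_0$, such that $\Sigma(p)>1$.

Let $T_i:B\to B_i$ be similarities. Put $f_1=f$. Let $f_{j+1}=f\circ T_i\circ f_j\circ T_i^{-1}$ on each $B_i$, and $f_{j+1}=f$ elsewhere. These maps are smooth and $K$-quasiconformal. They converge uniformly, and so do their inverses. By \cite{KR95}, the limit $f_\infty$ is $K$-quasiconformal. It satisfies $f_\infty=f\circ T_i\circ f_\infty\circ T_i^{-1}$ on $B_i$, and therefore
$$
\int_B\|D_Hf_\infty\|^p\geq\Sigma(p)\int_B\|D_Hf_\infty\|^p .
$$
The integral is positive, so it is infinite. Hence $p_n(K)\leq p<p_0$.
\end{proof}

\section{Further remarks}\label{sec5}

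Theorems \ref{Thm:Ring} and \ref{Thm:Exponents} make no claim about $\HH^1$. The proof of Lemma \ref{lem:stack} needs $n\geq2$ twice: to contract the circle action in $SU(2)$, and to keep the tubes apart by general position.

Since $K_{g^*}\geq k^2/2$ on the sector $|\psi|\leq\pi/4$, Theorem \ref{Thm:Ring} also shows that for $n\geq2$ and large $k$, the map $g^*:A_1\to A_2$ does not minimize the mean distortion $\int_{A_1}K_g^p$ for any $p\geq1$. So the stability theorems of \cite{BBM} have no direct analogue for these functionals.

The following questions remain open.
\begin{enumerate}
\item[1.] Can the loss of $\varepsilon$ in Theorems \ref{Thm:Ring} and \ref{Thm:Exponents} be removed?
\item[2.] For $n\geq2$, is $g^*$ extremal for the maximal distortion when $k$ is close to $1$? If so, at which $k$ does it stop being extremal, and does a quantitative stability estimate hold below this value?
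\item[3.] What is the exact value of $p_n(K)$, or its leading term as $K\to1$?
\end{enumerate}

\section*{Appendix}

We recall the facts from contact geometry used above; see Geiges \cite[Chapter 2]{Gei}. On a manifold with a contact form $\beta$, the map $X\mapsto\beta(X)$ is a bijection from contact vector fields to smooth functions, called contact Hamiltonians. The field is recovered from its Hamiltonian by a first order linear differential operator. In particular, contact flows can be localized by cutting off their Hamiltonians. Embeddings of a compact set or of a tube are understood to be defined on a neighborhood of it.

\begin{itemize}
\item[(A1)] \emph{Isotopy extension.} Let $\phi_t$, $t\in[0,1]$, be a smooth path of codimension zero contact embeddings of a compact set, with all images in an open set $\Omega$. Then there is a Hamiltonian $H_t$, compactly supported in $\Omega$, whose flow $g_t$ satisfies $g_t\circ\phi_0=\phi_t$. For $(\ell,\ell')$-periodic embeddings of tubes, passing to the quotients gives an $\ell'$-periodic Hamiltonian.

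\item[(A2)] \emph{Germs.} Let $\phi$ be a germ of a contact embedding of $\HH^m$ fixing the origin. Its conjugates by the dilations $(z,t)\mapsto(rz,r^2t)$ extend smoothly to $r=0$. The limit is an automorphism $(z,t)\mapsto(\sqrt\lambda\,Sz,\lambda t)$ with $\lambda>0$ and $S$ symplectic. These automorphisms form a connected group, so any two such germs are joined by a smooth path.

\item[(A3)] \emph{Charts.} Every contact form is locally isomorphic to the standard one (Darboux's theorem). The complement of a point in the standard contact sphere $S^{2m+1}$ is contactomorphic to $\HH^m$.
\end{itemize}

\end{document}
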